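\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Oc}{\R^N\setminus\overline\Omega}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title{Sharp kernel estimates and representation of all solutions for higher-order fractional Dirichlet problems on smooth domains}
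\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abatangelo, Jarohs, and Salda\~na represented regular solutions of the Dirichlet problem for $(-\Delta)^s$ in a ball by a Green function, a Poisson kernel, and boundary kernels. For every noninteger $s>0$, we prove their formula on every smooth bounded open set, with kernels that obey the same bounds as in the ball. No regularity of the solution is assumed. We give a necessary and sufficient condition for the existence of its traces, and we find the exact space of boundary data. We also obtain an Agmon--Miranda maximum principle, a two-sided estimate for the possibly sign-changing Green function, and a parametrization of all $s$-harmonic functions.
\end{abstract}

\section{Introduction}

Much of the theory of a linear boundary value problem follows once its solutions are written as integrals of the data against kernels of known size. This paper gives such a description for the noninteger powers of the Laplacian.

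Throughout, $N\in\N$, $m\in\N_0$, $\sigma\in(0,1)$, $s=m+\sigma$, and $\Omega\subset\R^N$ is a bounded open set with $C^\infty$ boundary, not necessarily connected. The distribution $(-\Delta)^su$ is defined by duality for $u$ in
\[
\cL^1_s:=L^1\big(\R^N,(1+|x|)^{-N-2s}dx\big).
\]
Let $d:=\operatorname{dist}(\cdot,\dO)$. Fix $\delta\in C^\infty(\Ob)$ comparable to $d$ in $\Omega$, and extend its powers by zero outside $\Omega$. Fix also smooth collar coordinates $x=(z,t)\in\dO\times[0,t_0]$ on $\{x\in\Ob:\delta(x)\le t_0\}$, with $\delta(z,t)=t$ and $(z,0)=z$. We study the problem
\begin{equation}\label{prob}
(-\Delta)^su=\mu\ \text{ in }\Omega,\qquad u=h\ \text{ in }\Oc,\qquad D^{k+\sigma-1}u=g_k\ \text{ on }\dO,\quad k=0,\dots,m.
\end{equation}
For regular functions the traces are
\begin{equation}\label{classical}
D^{k+\sigma-1}u:=\gamma_k(\delta^{1-\sigma}u),\qquad\text{where}\quad\gamma_kv:=\tfrac1{k!}\,\partial_t^kv\big|_{t=0}.
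\end{equation}

In the unit ball $B$ we take $\delta=1-|x|^2$ and $x=\sqrt{1-t}\,z$. Then \eqref{classical} gives the traces introduced by Abatangelo, Jarohs, and Salda\~na \cite{AJS}. They solve \eqref{prob} in $B$ using Boggio's Green function \cite{AJSg,DG}, the Poisson kernel
\begin{equation}\label{PK}
\Gamma_s(x,y)=(-1)^m\frac{\gamma_{N,\sigma}}{|x-y|^N}\Big(\frac{1-|x|^2}{|y|^2-1}\Big)^s,\qquad\gamma_{N,\sigma}=\frac{2\sin(\pi\sigma)}{\pi|\partial B|},
\end{equation}
and explicit boundary kernels $E_{k,s}$ of Edenhofer type. Their existence result \cite[Theorem 1.4]{AJS} assumes that $\mu\in C^\alpha(\overline B)$, that $g_k\in C^{m-k}(\partial B)$, and that $h\in\cL^1_\sigma$ vanishes near $\partial B$. Their representation formula \cite[Theorem 1.5]{AJS} also needs $\delta^{1-\sigma}u\in C^{m+\alpha}(\overline B)$. In \cite[Theorem 1.6]{AJS}, $h$ need only be bounded near $\partial B$, but $(-\Delta)^\sigma u$ must be regular up to the boundary. The half-space is treated in \cite{ADFJS}. These arguments depend on closed formulas.

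On general domains two ranges of $s$ are well understood. For $s\in(0,1)$, sharp kernel estimates are due to Chen--Song \cite{CS} and Kulczycki \cite{Ku}, and representation formulas are found in \cite{Bo,A15,AGV}; see \cite{KW,CFR} for rougher settings. This theory uses the maximum principle, which may fail for $s>1$ \cite{AJSl}. For $s\in\N$, we refer to \cite{GGS} for kernel estimates, to Agmon \cite{Ag} for data in $C^{m-k}$, and to Grunau--Robert--Sweers \cite{GR,GRS} for lower bounds.

For noninteger $s>1$, the strongest results we know on smooth domains are those of Grubb \cite{G15,G14}. She proves Fredholm solvability in Sobolev and H\"older scales, when $g_k$ has more than $m-k$ derivatives \cite[Theorem 3]{G15}. Her regularity theorem is our main external tool. In this range we are not aware of earlier pointwise kernel estimates, or of a representation formula with all $m+1$ traces, on general domains.

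\medskip

We begin with the kernels. Let $\cG f\in\cH^s_0(\Omega)$ be the weak solution of $(-\Delta)^su=f$ in $\Omega$, and let $G_\Omega$ be the kernel of $\cG$. Off the diagonal, $(-\Delta)^s$ has the kernel $-c_s|x-y|^{-N-2s}$, where $(-1)^mc_s>0$. For $x\in\Omega$ and $y\in\Oc$, set
\[
\Gamma_\Omega(x,y):=c_s\int_\Omega\frac{G_\Omega(x,w)}{|w-y|^{N+2s}}\,dw,\qquad
\Pi h(x):=c_s\int_{\Oc}\frac{h(y)}{|x-y|^{N+2s}}\,dy.
\]
We compare $G_\Omega$ with
\[
G^*(x,y):=\delta(x)^s\delta(y)^s\int_0^1\frac{\tau^{s-1}\,d\tau}{(\tau\delta(x)\delta(y)+|x-y|^2)^{N/2}}.
\]
Boggio's formula says that $G_B$ is a positive constant times $G^*$.

\begin{thm}[Green function and Poisson kernel]\label{kernel:thm}
There are constants $c,C,C',C_\alpha>0$ such that the following holds.
\begin{enumerate}
\item[(i)] The function $K(x,y):=\delta(x)^{-s}\delta(y)^{-s}G_\Omega(x,y)$ is smooth on $\Ob\times\Ob$ off the diagonal, and $|\partial_{x,y}^\alpha K(x,y)|\le C_\alpha|x-y|^{-N-|\alpha|}$ for every $\alpha$.
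\item[(ii)] $|G_\Omega|\le CG^*$ and $\displaystyle|\Gamma_\Omega(x,y)|\le\frac{C\,\delta(x)^s}{d(y)^s(1+d(y))^s|x-y|^N}$.
\item[(iii)] $G_\Omega(x,y)\ge cG^*(x,y)$ if $|x-y|\le c$. Consequently, in $\Omega\times\Omega$,
\[
c\,G^*(x,y)\le G_\Omega(x,y)+C\delta(x)^s\delta(y)^s\le C'G^*(x,y).
\]
\end{enumerate}
\end{thm}

The proof of (i) commutes $\cG$ with the coordinate functions, in the spirit of Beals' characterization of pseudodifferential operators \cite{Be}. For (iii) we adapt the blow-up strategy of \cite{GR,GRS}.

For rough solutions we need a weak form of \eqref{classical}. It is modelled on \L ojasiewicz's point values of distributions \cite{Lo}.

\begin{defi}\label{trace:def}
A function $u\in L^1_{loc}(\Omega)$ \emph{has traces} $D^{k+\sigma-1}u=g_k\in\cD'(\dO)$, $k=0,\dots,m$, if for all $\psi\in C^\infty(\dO)$ and $\theta\in C_c^\infty(0,\infty)$,
\[
\int_0^{t_0}\Big(\int_{\dO}u(z,t)\psi(z)\,dz-\sum_{k=0}^mt^{k+\sigma-1}\langle g_k,\psi\rangle\Big)\theta(t/\eps)\,dt=o(\eps^s)\qquad\text{as }\eps\to0.
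\]
\end{defi}

Traces are unique. By Taylor's formula they agree with \eqref{classical} when $\delta^{1-\sigma}u\in C^m(\Ob)$. In Proposition \ref{ibp} we compute the boundary differential operators $\cN_k$, of order $m-k$, that accompany these traces in an integration by parts.

\begin{defi}
For $x\in\Omega$, $z\in\dO$, and $g=(g_0,\dots,g_m)\in\cD'(\dO)^{m+1}$, the \emph{boundary kernels} and the \emph{boundary potential} are
\[
E_k(x,z):=\delta(x)^s\,\cN_k[K(x,\cdot)](z),\qquad Eg(x):=\sum_{k=0}^m\langle g_k,E_k(x,\cdot)\rangle.
\]
\end{defi}

Theorem \ref{kernel:thm}(i) gives
\begin{equation}\label{Ebound}
\big|\partial_x^\alpha\nabla_z^i\big(\delta(x)^{-s}E_k(x,z)\big)\big|\le C_{\alpha,i}\,|x-z|^{-N-m+k-|\alpha|-i}.
\end{equation}
Our condition on a signed Radon measure $\mu$ in $\Omega$ and on $h$ is
\begin{equation}\label{data}
\int_\Omega\delta^s\,d|\mu|+\int_{\Oc}\frac{|h(y)|}{d(y)^s(1+|y|)^{N+s}}\,dy<\infty.
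\end{equation}
The boundary data will lie in the product of Besov spaces $\cB:=\prod_{k=0}^mB_{1,1}^{-k-\sigma}(\dO)$.

\begin{thm}[Solution of the Dirichlet problem]\label{main:thm}
Assume \eqref{data} and let $g\in\cD'(\dO)^{m+1}$.
\begin{enumerate}
\item[(i)] Problem \eqref{prob} has a solution $u\in\cL^1_s$ if and only if $g\in\cB$. The solution is unique and, for a.e.\ $x\in\Omega$,
\begin{equation}\label{formula}
u(x)=\int_\Omega G_\Omega(x,y)\,d\mu(y)+\int_{\Oc}\Gamma_\Omega(x,y)h(y)\,dy+\sum_{k=0}^m\langle g_k,E_k(x,\cdot)\rangle.
\end{equation}
\item[(ii)] Suppose that $\mu=f\,dx$ and that, for some $t_1>0$,
\begin{equation}\label{dini}
\int_0^{t_1}\Big(t^s\|f\|_{L^\infty(\{d>t\}\cap\Omega)}+t^{-s}\|h\|_{L^\infty(\{d<t\}\setminus\Omega)}\Big)dt<\infty.
\end{equation}
Then the function \eqref{formula} satisfies $\delta^{1-\sigma}u\in C^m(\Ob)$ if and only if $g_k\in C^{m-k}(\dO)$ for all $k$. In that case the traces are attained in the classical sense \eqref{classical}.
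\end{enumerate}
\end{thm}

In the ball the kernels are those of \cite{AJS}. Thus (ii), together with interior Schauder estimates, extends \cite[Theorem 1.4]{AJS} to all smooth sets. It allows $|f|\le Cd^{-s-1+\eps}$ and $|h|\le Cd^{s-1+\eps}$ near $\dO$. By the next theorem, both exponents are optimal.

Call $\chi\in C_c^\infty([0,\infty))$ a \emph{cutoff} if $\chi=1$ near $0$, and write $\chi_\eps:=\chi(\delta/\eps)$. We call $F\in\cD'(\Omega)$ \emph{admissible} if, for every $\phi\in C^\infty(\Ob)$, the improper integral
\[
\Lambda_F(\phi):=\lim_{\eps\to0}\langle F,(1-\chi_\eps)\delta^s\phi\rangle
\]
exists for every cutoff and does not depend on it. We then define $\cG F\in\cD'(\Omega)$ by $\langle\cG F,f\rangle:=\Lambda_F(\delta^{-s}\cG f)$. This is the improper integral of $F$ against $G_\Omega$.

\begin{thm}[Integral representation formula]\label{rep:thm}
Let $u\in\cL^1_s$ be arbitrary and let $h:=u|_{\Oc}$. Then $u$ has traces if and only if $F:=(-\Delta)^su+\Pi h\in\cD'(\Omega)$ is admissible. In that case
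\[
u=\cG F+Eg\quad\text{in }\Omega,\qquad\text{where } g_k=D^{k+\sigma-1}u.
\]
In particular, if $\mu:=(-\Delta)^su|_\Omega$ is a measure and \eqref{data} holds, then $u$ has traces and satisfies \eqref{formula}. If $\mu\ge0$ and $(-1)^mh\ge0$, then \eqref{data} is also necessary for the existence of traces.
\end{thm}

When the traces do not exist, we can still list all solutions. For this we use the classical device of subtracting Taylor terms from a kernel.

\begin{thm}\label{all:thm}
Let $G^\sharp$ and $\Gamma^\sharp$ be the kernels \eqref{Gsharp} and \eqref{Gammasharp}. Let $h\in\cL^1_s$ be arbitrary and let $\int_\Omega\delta^{2s}d|\mu|<\infty$. The solutions $u\in\cL^1_s$ of $(-\Delta)^su=\mu$ in $\Omega$, $u=h$ in $\Oc$, are given in $\Omega$ exactly by
\[
u=\int_\Omega G^\sharp(\cdot,y)\,d\mu(y)+\int_{\Oc}\Gamma^\sharp(\cdot,y)h(y)\,dy+Eg,\qquad g\in\cB,
\]
and $u$ determines $g$. If the exponent $2s$ is replaced by a larger one, there may be no solution.
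\end{thm}

For $s$-harmonic functions in the ball this takes a closed form. It removes the regularity and support assumptions of \cite[Corollary 1.7]{AJS}.

\begin{cor}\label{ball:cor}
A function $u\in\cL^1_s$ satisfies $(-\Delta)^su=0$ in $B$ if and only if there is $v\in C^\infty(B)$ with $\Delta^{m+1}v=0$ such that, for a.e.\ $x\in B$,
\[
u(x)=(1-|x|^2)^{\sigma-1}\Big(v(x)-\gamma_{N,\sigma}\int_{1<|y|<2}\frac{(|y|^2-1)^{1-\sigma}}{|x-y|^N}u(y)\,dy\Big)+\int_{|y|>2}\Gamma_s(x,y)u(y)\,dy.
\]
\end{cor}

We do not treat the classical case $s\in\N$, and we do not try to lower the smoothness of $\dO$.

Section \ref{prelim} contains the commutator calculus and the integration by parts formula. Theorem \ref{kernel:thm} is proved in Section \ref{kernels}, and the remaining results in Section \ref{rep}.

\subsection{Notations}

We write $P:=(-\Delta)^s$ and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants. A superscript $T$ denotes the transpose. In the collar, $dx=J\,dz\,dt$, where $dz$ is surface measure (counting measure if $N=1$). Note that $J=|\nabla\delta|^{-1}$ at $t=0$.

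The space $H^a(\Omega)$ consists of restrictions of elements of $H^a(\R^N)$. For $a>0$, $\cH^a_0(\Omega)$ consists of the elements of $H^a(\R^N)$ that vanish outside $\Omega$. It contains $C_c^\infty(\Omega)$ densely, and its dual is $H^{-a}(\Omega)$. The form $\cE_s(u,v):=\langle Pu,v\rangle$ is an equivalent scalar product on $\cH_0^s(\Omega)$. We use Hardy's inequality \cite[Section 4.3.2]{T78} and its dual:
\begin{equation}\label{hardy}
\|\delta^{-a}u\|_{L^2(\Omega)}\lesssim\|u\|_{\cH_0^a(\Omega)},\qquad\|f\|_{H^{-a}(\Omega)}\lesssim\|\delta^af\|_{L^2(\Omega)}.
\end{equation}

For integer $a$, $C^a$ is the space of $a$ times continuously differentiable functions; otherwise it is the H\"older space. For noninteger $a>0$ we use the following standard facts \cite[Chapter 2]{T83}, transferred to $\dO$ by charts.
\begin{itemize}
\item $B_{1,1}^{-a}(\dO)$ is the space of distributions $g$ with finite norm $\sup\{|\langle g,\psi\rangle|:\psi\in C^\infty(\dO),\ \|\psi\|_{C^a}\le1\}$. Smooth functions are dense in it.
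\item There are linear operators $\Delta_i$, $i\in\N_0$, independent of $a$, with $\sum_i\Delta_i=\mathrm{Id}$ and $\|\Delta_i\psi\|_{C^b}\lesssim2^{i(b-a)}\|\psi\|_{C^a}$ for every $b\ge0$.
\item If $\|\psi_i\|_{C^b}\le2^{i(b-a)}$ for $b=0$ and for one integer $b>a$, then $\|\sum_i\psi_i\|_{C^a}\lesssim1$.
\end{itemize}

\section{Preliminary results}\label{prelim}

\subsection{Regularity and commutators}

For $j\in\N_0$, let $\Psi^j$ be the class of classical pseudodifferential operators on $\R^N$ with symbol $q\sim\sum_{l\ge j}q_l$, where $q_l$ is homogeneous of degree $2s-l$ in $\xi$ and
\begin{equation}\label{parity}
q_l(x,-\xi)=(-1)^lq_l(x,\xi).
\end{equation}
Operators with smooth kernels are included, so $P\in\Psi^0$. By the symbolic calculus, $\Psi^j$ is stable under transposition, changes of coordinates, and commutators with smooth vector fields. Moreover $[x_i,\Psi^j]\subset\Psi^{j+1}$.

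Condition \eqref{parity} implies the transmission condition of type $s$ (mod $1$), and $P$ has factorization index $s$. The following is therefore contained in \cite[Proposition 1 and Theorems 2, 4.2, 5.4]{G15}; see also \cite[(1.7) and (2.6)--(2.9)]{G14}. Here $Z^n$, $n\in\N_0$, denotes the Banach space called $H_2^{s(s+n)}(\Ob)$ in those papers.

\begin{thm}[Grubb]\label{grubb}
\begin{enumerate}
\item[(a)] $Z^n$ embeds in $Z^0=\cH_0^s(\Omega)$, and $Z^n\subset\delta^sH^n(\Omega)+\cH_0^{s+n}(\Omega)$.
\item[(b)] Every $Q\in\Psi^j$, followed by restriction to $\Omega$, is bounded from $Z^n$ to $H^{n+j-s}(\Omega)$ and maps $\delta^{\sigma-1}C^\infty(\Ob)$ into $C^\infty(\Ob)$.
\item[(c)] Let $u\in\cH_0^s(\Omega)$. If $Pu|_\Omega\in H^{n-s}(\Omega)$, then $u\in Z^n$. If $Pu|_\Omega\in C^\infty(\Ob)$, then $u\in\delta^sC^\infty(\Ob)$.
\end{enumerate}
\end{thm}

By \eqref{hardy} and Leibniz' rule, $\delta^{-s}\cH_0^{s+n}(\Omega)\subset H^n(\Omega)$. The closed graph theorem then shows that
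\begin{equation}\label{maps}
\cG:H^{n-s}(\Omega)\to Z^n\qquad\text{and}\qquad\delta^{-s}:Z^n\to H^n(\Omega)
\end{equation}
are bounded. It also shows that $f\mapsto\delta^{-s}\cG f$ and $v\mapsto P(\delta^{\sigma-1}v)|_\Omega$ are continuous on $C^\infty(\Ob)$.

Let $\cA^j$ be the linear span of the operators $C^\infty(\Ob)\to\delta^sC^\infty(\Ob)$ of the form
\[
a\,\cG\,Q_1\,\cG\cdots Q_p\,\cG\,b,\qquad p\ge0,\quad a,b\in C^\infty(\Ob),\quad Q_i\in\Psi^{j_i},\quad j_1+\dots+j_p\ge j,
\]
where each $Q_i$ is followed by restriction to $\Omega$. For $A\in\cA^0$ put $T_A:=\delta^{-s}A\delta^{-s}$, acting on $C_c^\infty(\Omega)$. Let $K_A\in\cD'(\Omega\times\Omega)$ be its kernel, so that $K_\cG=K$.

\begin{lemma}\label{comm}
Let $A\in\cA^j$, and let $X$ be a smooth vector field on $\Ob$ tangent to $\dO$.
\begin{enumerate}
\item[(a)] $\|\delta^{-s}Af\|_{H^{n+j}(\Omega)}\lesssim\|f\|_{H^{n-s}(\Omega)}$ for $n\in\N_0$. In particular, $T_A:L^2(\Omega)\to H^j(\Omega)$ is bounded.
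\item[(b)] $A^T\in\cA^j$.
\item[(c)] $(x_i-y_i)K_A=K_{A'}$ for some $A'\in\cA^{j+1}$.
\item[(d)] $[X,T_A]=T_{A'}$ and $(X_x+X_y)K_A=K_{A''}$ for some $A',A''\in\cA^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{maps}, Theorem \ref{grubb}(b), and \eqref{hardy}. Part (b) holds because $\cG$ is symmetric and $\int_\Omega vQu=\int_\Omega uQ^Tv$ for $u,v\in\delta^sC^\infty(\Ob)\subset\cH^s_0(\Omega)$, by density.

Let $Y$ be either $X$ or multiplication by $x_i$. It preserves $\delta^sC^\infty(\Ob)$, because $a:=X\delta/\delta\in C^\infty(\Ob)$. If $u=\cG f$, then $PYu=Yf-[Y,P]u$ in $\Omega$. Hence
\[
[Y,\cG]=-\cG\,[Y,P]\,\cG.
\]
Leibniz' rule for commutators gives $[x_i,A]\in\cA^{j+1}$, which is (c). It also gives $[X,A]\in\cA^j$. Part (d) follows with $A'=[X,A]-s\,aA-s\,Aa$ and $A''=A'-A\operatorname{div}X$.
\end{proof}

\subsection{Higher-order traces}

The next lemma enlarges the class of test functions in Definition \ref{trace:def}.

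\begin{lemma}\label{dyadic}
Let $R\in L^1_{loc}([0,\infty))$ satisfy $R(t)=O(t^{s-1})$ as $t\to\infty$. Suppose that $\int_0^\infty R(t)\theta(t/\eps)\,dt=o(\eps^s)$ for all $\theta\in C_c^\infty(0,\infty)$. Then the same holds for every $\theta\in C^\infty([0,\infty))$ such that $|\theta^{(n)}(t)|\le C_n(1+t)^{-s-1-n}$ for all $n$.
\end{lemma}

\begin{proof}
The distributions $\lambda^{1-s}R(\lambda\,\cdot)$, $\lambda>0$, are bounded in $\cD'(0,\infty)$ and tend to zero as $\lambda\to0$. By the Banach--Steinhaus theorem, both properties are uniform on bounded sets of test functions.

Take $\zeta\in C_c^\infty(0,\infty)$ with $\sum_{i\in\mathbb Z}\zeta(2^{-i}t)=1$. The functions $\max\{1,2^{i(s+1)}\}\,\zeta(t)\theta(2^it)$ form a bounded set. Therefore
\[
\eps^{-s}\Big|\int_0^\infty R(t)\theta(t/\eps)\,dt\Big|\le\sum_{i\in\mathbb Z}\min\{2^{is},2^{-i}\}\,\omega(2^i\eps),
\]
where $\omega$ is bounded and $\omega(0^+)=0$. The sum tends to zero by dominated convergence.
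\end{proof}

\subsection{Integration by parts}

Related identities, for functions of size $\delta^s$ or $\delta^{s-1}$, are proved in \cite{RS,A15,G18}. For $s<1$, a cutoff near the boundary is used in a similar way in \cite{DS}. We need all $m+1$ traces, and $u$ is merely integrable.

\begin{prop}\label{ibp}
There are differential operators $B_{kj}$ on $\dO$, with smooth coefficients and of order at most $m-k-j$, such that
\[
B_{k,m-k}=(-1)^{m-k}\,\Gamma(k+\sigma)\,\Gamma(s+m-k+1)\,|\nabla\delta|^{2s-1}
\]
and such that the operators $\cN_k:=\sum_{j=0}^{m-k}B_{kj}\gamma_j$ have the following property. Let $u\in L^1(\Omega)$ and $\phi\in C^\infty(\Ob)$, let $\chi$ be a cutoff, and set $I_\eps:=\int_\Omega u\,P(\chi_\eps\delta^s\phi)\,dx$.
\begin{enumerate}
\item[(a)] If $\gamma_0\phi=\dots=\gamma_m\phi=0$, then $I_\eps\to0$.
\item[(b)] If $u$ has traces $g_k$, then $I_\eps\to\sum_{k=0}^m\langle g_k,\cN_k\phi\rangle$.
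\end{enumerate}
\end{prop}

\begin{proof}
In case (a), $\chi_\eps\delta^s\phi\to0$ in $C^\beta(\R^N)$ for all $\beta<s+m+1$. Since $s+m+1>2s$, we get $P(\chi_\eps\delta^s\phi)\to0$ uniformly.

By (a) and a partition of unity, it suffices to prove (b) for $\phi=b(z)t^j$, where $j\le m$ and $b$ is supported in a chart of $\dO$. Extend the coordinates to small $t<0$. Then
\[
w_\eps:=\chi_\eps\delta^s\phi=\eps^{s+j}\,b(z)\,W(t/\eps),\qquad W(t):=\chi(t)t_+^{s+j}.
\]

\emph{Step 1: reduction to one variable.} Let $\zeta$ be smooth, supported in the chart, and equal to $1$ near $\operatorname{supp}b\times\{0\}$. Then $(1-\zeta)Pw_\eps\to0$ uniformly, because $w_\eps\to0$ in $L^1$.

The operator $J\zeta P\zeta$ has a symbol $p(z,t,\xi,\tau)$ satisfying \eqref{parity}. Expanding its homogeneous terms at $\xi=0$ gives
\[
p=\sum_{l=0}^mq_l(z,t,\xi)\,|\tau|^{2s}(\mathrm i\tau)^{-l}+O\big(\langle\xi\rangle^C\langle\tau\rangle^{2s-m-1}\big).
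\]
Here $q_l$ is a polynomial of degree at most $l$ in $\xi$, and $q_0=J\zeta^2|\nabla\delta|^{2s}$. For $|\tau|\ge\langle\xi\rangle$ this is Taylor's formula, and \eqref{parity} shows that the same $q_l$ serves for both signs of $\tau$. For $|\tau|\le\langle\xi\rangle$, every term is bounded by a power of $\langle\xi\rangle$.

We have $|\widehat w_\eps|\lesssim|\widehat b(\xi)|\min\{\eps^{s+1},\langle\tau\rangle^{-s-1}\}$, and $\langle\tau\rangle^{\sigma-2}$ is integrable. By dominated convergence, the remainder contributes $o(1)$ to $J\zeta Pw_\eps$, uniformly.

\emph{Step 2: the profiles.} Factor $|\tau|^{2s}(\mathrm i\tau)^{-l}=(-\mathrm i\tau)^s(\mathrm i\tau)^{s-l}$. The second factor maps $W$ to its Riemann--Liouville derivative $V_l$ of order $s-l$. This function vanishes for $t<0$, is smooth on $[0,\infty)$, and satisfies
\[
V_l(t)=\frac{\Gamma(s+j+1)}{(j+l)!}\,t^{j+l}\ \text{ for small }t>0,\qquad V_l^{(n)}(t)=O(t^{l-s-1-n})\ \text{ as }t\to\infty.
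\]
The first factor maps $V_l$ to a distribution which for $t>0$ equals
\[
\Theta_l(t)=\frac1{\Gamma(1-\sigma)}\int_0^\infty r^{-\sigma}\big((-\partial)^{m+1}V_l\big)(t+r)\,dr.
\]
Thus $\Theta_l\in C^\infty([0,\infty))$ and $|\Theta_l^{(n)}(t)|\lesssim(1+t)^{l-2s-1-n}$. For $0\le n\le m$, Fubini's theorem, the Beta integral, and integration by parts give
\begin{equation}\label{moment}
\int_0^\infty t^{n+\sigma-1}\Theta_l\,dt=\frac{\Gamma(n+\sigma)}{n!}\int_0^\infty t^n(-\partial)^{m+1}V_l\,dt=\Gamma(n+\sigma)\,(-\partial)^{m-n}V_l(0^+).
\end{equation}
This equals $(-1)^{j+l}\Gamma(n+\sigma)\Gamma(s+j+1)$ if $n+j+l=m$, and it vanishes otherwise.

\emph{Step 3: the limit.} Write $q_l=\sum_{i=0}^mt^iq_{il}(z,\xi)+O(t^{m+1})$. The functions $t^i\Theta_l$ are bounded for $i\le m+1$. So the error term, and the terms with $i+j+l>m$, contribute $O(\eps^{1-\sigma})$. Uniformly for $0<t<t_0$, we obtain
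\[
J\zeta Pw_\eps=\sum_{i+l\le m-j}\eps^{i+j+l-s}\,\big(q_{il}(z,D_z)b\big)\,(t/\eps)^i\,\Theta_l(t/\eps)+o(1).
\]
Integrate against $u$ and apply Lemma \ref{dyadic} with $\theta=t^i\Theta_l$. Here $R$ is the bracket in Definition \ref{trace:def}, with $u(z,t):=0$ for $t>t_0$. This gives
\[
I_\eps=\sum_{k=0}^m\ \sum_{i+l\le m-j}\eps^{k+i+j+l-m}\,\langle g_k,q_{il}(z,D_z)b\rangle\int_0^\infty t^{k+i+\sigma-1}\Theta_l\,dt+o(1).
\]
By \eqref{moment}, the negative powers of $\eps$ have zero coefficient. Hence (b) holds with
\[
B_{kj}=\Gamma(s+j+1)\sum_{i+l=m-k-j}(-1)^{j+l}\,\Gamma(k+i+\sigma)\,q_{il}(z,D_z).\qedhere
\]
\end{proof}

The system $(B_{kj})$ is triangular, and the functions $B_{k,m-k}$ never vanish. Thus $\gamma_0\phi,\dots,\gamma_m\phi$ are obtained from $\cN_0\phi,\dots,\cN_m\phi$ by differential operators on $\dO$. Consequently, every continuous linear functional on $C^\infty(\Ob)$ that vanishes when $\gamma_0\phi=\dots=\gamma_m\phi=0$ has the form
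\begin{equation}\label{functional}
\phi\mapsto\sum_{k=0}^m\langle g_k,\cN_k\phi\rangle,\qquad g_k\in\cD'(\dO).
\end{equation}

\section{The Green function and the Poisson kernel}\label{kernels}

We first prove Theorem \ref{kernel:thm}(i) for the whole class $\cA^0$.

\begin{prop}\label{CZ}
If $A\in\cA^0$, then $K_A$ is smooth on $\Ob\times\Ob$ off the diagonal, and $|\partial^\alpha K_A(x,y)|\lesssim|x-y|^{-N-|\alpha|}$ for every $\alpha$.
\end{prop}

\begin{proof}
Let $M$ be a large integer and $L:=|x-y|^{2M}K_A$. By Lemma \ref{comm}, the operator with kernel $L$ and its transpose are bounded from $L^2(\Omega)$ to $H^{2M}(\Omega)$.

Fix $x_0\ne y_0$ in $\Omega$ and let $r:=|x_0-y_0|$. Choose an open set $U\subset\Omega\cap B_{Cr}(x_0)$ containing both points, such that $U_1:=(U-x_0)/r$ is Lipschitz with constants depending only on $\Omega$. One can take a ball, the part of $\Omega$ in a boundary cylinder, or $\Omega$ itself when $r$ is not small.

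Expand $|x-y|^{2M}$ in powers of $x-x_0$ and $y-x_0$. Since $T_A$ is bounded on $L^2(\Omega)$, the operator with kernel $L$ has norm $\lesssim r^{2M}$ on $L^2(U)$. Combine this with the bound on derivatives of order $2M$. It follows that
\[
\ell(x,y):=r^{N-2M}L(x_0+rx,x_0+ry)
\]
and its transpose are kernels of operators $L^2(U_1)\to H^{2M}(U_1)\subset C^{2M-N}(\overline{U_1})$, with norms bounded independently of $x_0$ and $y_0$.

By the Riesz representation theorem, $\partial_x^\alpha\ell$ and $\partial_y^\alpha\ell$ are bounded in $L^2(U_1\times U_1)$ for $|\alpha|\le2M-N$. Apply Stein's extension operator in each variable and take Fourier transforms. This bounds $\ell$ in $H^{2M-N}(U_1\times U_1)$, and hence in $C^{2M-2N-1}$. Therefore
\[
|\partial^\alpha L(x_0,y_0)|\lesssim r^{2M-N-|\alpha|}\qquad\text{for }|\alpha|\le2M-2N-1.
\]
Divide by $|x-y|^{2M}$. Since $M$ is arbitrary, the estimates follow, and they imply smoothness up to the boundary.
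\end{proof}

To describe $G_\Omega$ near the diagonal, let $F_{N,s}\in\cL^1_s$ be the fundamental solution of $P$ \cite[Appendix A]{AJS}. It is a multiple of $|x|^{2s-N}$ or of $|x|^{2s-N}\ln|x|$, and it tends to $+\infty$ at the origin if $2s\le N$. Fix a radial $\zeta\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$, and let $\Phi:=\zeta F_{N,s}$.

Then $P\Phi$ is the Dirac mass minus a function $\omega$. By pseudolocality $\omega$ is smooth, and all its derivatives are $O(\langle x\rangle^{-N-2s})$. Set $\Phi_\rho:=\rho^{2s-N}\Phi(\cdot/\rho)$ and $\omega_\rho:=\rho^{-N}\omega(\cdot/\rho)$. For compactly supported $w$,
\begin{equation}\label{param}
w=\Phi_\rho*Pw+\omega_\rho*w.
\end{equation}

\begin{lemma}\label{interior}
Let $x_0\in\Omega$, $\rho=d(x_0)$, and $V=B_{\rho/2}(x_0)$. In $V\times V$ we have $G_\Omega(x,y)=\Phi_\rho(x-y)+R(x,y)$, where $|\partial^\alpha R|\lesssim\rho^{2s-N-|\alpha|}$ for every $\alpha$.
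\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(V)$. Then $\Phi_\rho*f\in C_c^\infty(\Omega)$ and $P(\Phi_\rho*f)=f-\omega_\rho*f$. Hence $\cG f=\Phi_\rho*f+w$ with $w=\cG(\omega_\rho*f)$. Applying \eqref{param} to $w$ in $V$, we find
\[
R(x,y)=(\Phi_\rho*\omega_\rho)(x-y)+\int_\Omega\omega_\rho(x-\cdot)\ \cG[\omega_\rho(\cdot-y)].
\]
The first term is estimated by scaling. For the second, \eqref{hardy} gives $|\int_\Omega f_1\cG f_2|\lesssim\|\delta^sf_1\|_{L^2}\|\delta^sf_2\|_{L^2}$. Since $\delta\lesssim\rho+|x-\cdot|$, we have $\|\delta^s\partial^\alpha\omega_\rho(x-\cdot)\|_{L^2}\lesssim\rho^{s-N/2-|\alpha|}$ for $x\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel:thm}(i) and (ii)]
Part (i) is Proposition \ref{CZ}. Let $\rho=d(x)$ and fix $\eta>0$. Directly from the definition of $G^*$,
\begin{equation}\label{Gstar}
G^*(x,y)\simeq
\begin{cases}
\rho^{2s-N}+|\Phi_\rho(x-y)|&\text{if }|x-y|<\rho/2,\\
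\delta(x)^s\delta(y)^s|x-y|^{-N}&\text{if }|x-y|\ge\eta\rho.
\end{cases}
\end{equation}
So (i) and Lemma \ref{interior} give $|G_\Omega|\lesssim G^*$.

Since $\delta(x)\delta(y)+|x-y|^2\gtrsim\delta(x)^2$, we have $G^*(x,y)\lesssim\delta(x)^m\delta(y)^s|x-y|^{\sigma-N}$. Moreover, $\Omega\cap\{\delta<\eps\}$ meets a ball of radius $r$ in a set of measure $\lesssim\min\{r^N,\eps r^{N-1}\}$. Therefore
\begin{equation}\label{layer}
\int_{\Omega\cap\{\delta<\eps\}}|G_\Omega(x,y)|\,dx\lesssim\eps^s\delta(y)^s\qquad\text{for all }y\in\Omega,\ \eps>0.
\end{equation}

Now let $y\in\Oc$ and $r=|x-y|$. Split the integral defining $\Gamma_\Omega$ at $|w-x|=r/2$. By \eqref{layer}, the symmetry of $G_\Omega$, and (i),
\[
|\Gamma_\Omega(x,y)|\lesssim\frac{\delta(x)^sr^s}{r^{N+2s}}+\frac{\delta(x)^s}{r^N}\int_\Omega\frac{dw}{|w-y|^{N+s}}\lesssim\frac{\delta(x)^s}{r^Nd(y)^s}.
\]
If $d(y)\ge1$, then \eqref{layer} gives $|\Gamma_\Omega(x,y)|\lesssim\delta(x)^sd(y)^{-N-2s}$ directly.
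\end{proof}

By \eqref{layer} and approximation, $\cG f=\int_\Omega G_\Omega(\cdot,y)f(y)\,dy$ for all $f\in C^\infty(\Ob)$. In particular,
\begin{equation}\label{dirac}
\int_\Omega G_\Omega(x,y)P\varphi(x)\,dx=\varphi(y)\qquad\text{for }\varphi\in C_c^\infty(\Omega),\ y\in\Omega.
\end{equation}

\subsection{On positivity}

\begin{proof}[Proof of Theorem \ref{kernel:thm}(iii)]
We first claim that there is $\eta>0$ such that $G_\Omega\gtrsim G^*$ for $|x-y|\le\eta d(x)$. If $2s\le N$, this follows from Lemma \ref{interior} and \eqref{Gstar}.

If $2s>N$, then $G_\Omega$ is continuous in $\Omega\times\Omega$. In the inequality $(\int f\varphi)^2\le\cE_s(\varphi,\varphi)\int f\cG f$, take $\varphi=\zeta((\cdot-x)/d(x))$ and let $f$ tend to the Dirac mass at $x$. This gives $G_\Omega(x,x)\gtrsim d(x)^{2s-N}$. The claim now follows from Lemma \ref{interior} and the continuity of $\Phi$.

Suppose that the first assertion of (iii) fails. By the claim and \eqref{Gstar}, there are $x_n,y_n\in\Omega$ such that
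\begin{equation}\label{contra}
r_n:=|x_n-y_n|\to0,\qquad d(x_n)\le r_n/\eta,\qquad\limsup_{n\to\infty}\frac{r_n^N\,G_\Omega(x_n,y_n)}{d(x_n)^sd(y_n)^s}\le0.
\end{equation}
Move the boundary point nearest to $x_n$ to the origin, turn its inner normal into $e_N$, and dilate by $1/r_n$. The images $\Omega_n$ of $\Omega$ converge locally to $\R^N_+$. So do the balls $D_n:=B_n(ne_N)$.

Fix $f\in C_c^\infty(\R^N_+)$. For large $n$, let $w_n$ be the difference of the weak solutions of $Pu=f$ in $\Omega_n$ and in $D_n$. We show that $w_n\to0$ in the sense of distributions. Put
\[
Sw(x,y):=\frac{\nabla^mw(x)-\nabla^mw(y)}{|x-y|^{N/2+\sigma}},
\]
so that $\cE_s(u,v)$ is a constant multiple of the product $(Su,Sv)$ in $L^2(\R^{2N})$. Hardy's inequality $\|d^{-s}u\|^2_{L^2}\lesssim\cE_s(u,u)$ is scale invariant, and the origin is a boundary point of both sets. Hence $\|Sw_n\|_{L^2}+\||x|^{-s}w_n\|_{L^2}$ is bounded.

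Any weak limit point $w$ in $H^s_{loc}(\R^N)$ obeys the same bound and vanishes outside $\R^N_+$. It satisfies $(Sw,S\varphi)=0$ for $\varphi\in C_c^\infty(\R^N_+)$, and by density for $\varphi=\zeta(\cdot/R)w$. By scaling,
\[
\|S(\zeta(\cdot/R)w)\|_{L^2}\lesssim\|Sw\|_{L^2}+R^{-s}\|w\|_{L^2(B_R)}\lesssim1.
\]
So $S(\zeta(\cdot/R)w)\to Sw$ as $R\to\infty$, pointwise and hence weakly. Thus $Sw=0$. Then $w$ is a polynomial that vanishes on a half-space, and $w=0$.

Let $d_n:=\operatorname{dist}(\cdot,\partial\Omega_n)$ and $k_n(x,y):=G_{\Omega_n}(x,y)\,d_n(x)^{-s}d_n(y)^{-s}$. The quotient $\delta/d$ is smooth near $\dO$. So by (i), the $k_n$ are uniformly bounded and uniformly Lipschitz on bounded sets away from the diagonal, up to the boundary. By the previous step and Boggio's formula for $D_n$, their limit is a positive multiple of
\[
\int_0^1\tau^{s-1}\big(4\tau x_Ny_N+|x-y|^2\big)^{-N/2}d\tau.
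\]
This function is positive, also when $x_Ny_N=0$. The images of $x_n$ and $y_n$ are bounded and at distance $1$, so we have contradicted \eqref{contra}.

The two-sided bound follows from this and (ii), since $G^*\gtrsim\delta(x)^s\delta(y)^s$ everywhere and the reverse inequality holds for $|x-y|\ge c$.
\end{proof}

\section{Representation formulas and solutions with boundary kernels}\label{rep}

Let $u\in\cL^1_s$ and let $F$ be as in Theorem \ref{rep:thm}. By Fubini's theorem, $\langle F,\varphi\rangle=\int_\Omega uP\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Hence, for $\phi\in C^\infty(\Ob)$,
\begin{equation}\label{basic}
\int_\Omega u\,P(\delta^s\phi)\,dx=\langle F,(1-\chi_\eps)\delta^s\phi\rangle+\int_\Omega u\,P(\chi_\eps\delta^s\phi)\,dx.
\end{equation}
For $f\in C_c^\infty(\Omega)$, the definition of $E_k$ gives
\begin{equation}\label{transpose}
\cN_k(\delta^{-s}\cG f)=E_k^Tf:=\int_\Omega E_k(x,\cdot)f(x)\,dx,\qquad\int_\Omega f\,Eg\,dx=\sum_{k=0}^m\langle g_k,E_k^Tf\rangle.
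\end{equation}

\begin{lemma}\label{half}
If $u$ has traces $g$, then $F$ is admissible and $u=\cG F+Eg$. If $F$ is admissible, then $u=\cG F+Eg$ for some $g\in\cD'(\dO)^{m+1}$.
\end{lemma}

\begin{proof}
If $u$ has traces $g$, the last term in \eqref{basic} converges to \eqref{functional}, by Proposition \ref{ibp}(b). So $F$ is admissible.

If $F$ is admissible, the last term in \eqref{basic} converges. The limit is continuous in $\phi$ by the Banach--Steinhaus theorem. By Proposition \ref{ibp}(a), it has the form \eqref{functional}.

In both cases, take $\phi=\delta^{-s}\cG f$ and use \eqref{transpose}.
\end{proof}

For smooth $g$, choose $v\in C^\infty(\Ob)$, depending linearly and continuously on $g$, with $v=\sum_kt^kg_k$ near $\dO$. The function $\delta^{\sigma-1}v-\cG P(\delta^{\sigma-1}v)$ is $s$-harmonic in $\Omega$ and has traces $g$. By Lemma \ref{half} it equals $Eg$. Therefore
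\begin{equation}\label{smooth}
g\mapsto\delta^{1-\sigma}Eg\ \text{ is continuous from }C^\infty(\dO)^{m+1}\text{ to }C^\infty(\Ob),\quad\text{and}\quad\gamma_k(\delta^{1-\sigma}Eg)=g_k.
\end{equation}
To pass to distributions, let $e_k(t)$, $0<t\le t_0$, be the operator on $\dO$ with kernel
\[
e_k(t;z,z'):=t^{1-\sigma}E_k((z,t),z').
\]

\begin{lemma}\label{star}
For $n\in\N_0$ and $\psi\in C^\infty(\dO)$,
\[
\|e_k(t)^T\psi-t^k\psi\|_{C^n}\le C_n\,t^{m+1/2}\,\|\psi\|_{C^{n+m-k+1/2}}.
\]
In particular, $Eg$ has traces $g$ for every $g\in\cD'(\dO)^{m+1}$.
\end{lemma}

\begin{proof}
For $N=1$ this is contained in \eqref{smooth}. Let $N\ge2$ and $p:=m-k$. We may assume that $\psi$ is supported in a chart in which $dz$ is Lebesgue measure. Take test functions $\zeta_1,\zeta_2$ in the chart, with $\zeta_1=1$ on $\operatorname{supp}\psi$ and $\zeta_2=1$ near $\operatorname{supp}\zeta_1$. By \eqref{Ebound}, $\|(1-\zeta_2)e_k(t)^T\psi\|_{C^n}\lesssim t^{m+1}\|\psi\|_{C^0}$. The remaining part is
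\[
\zeta_2(z')\,e_k(t)^T\psi(z')=\int_{\R^{N-1}}a(z'+y,y)\psi(z'+y)\,dy,\qquad a(z,y):=\zeta_1(z)\,e_k(t;z,z-y)\,\zeta_2(z-y).
\]
A derivative of $a$ in $z$ acts on $K$ as $X_x+X_y$, with $X$ tangent to $\dO$. So Lemma \ref{comm}(d) and Proposition \ref{CZ} give
\[
|\partial_z^\beta a(z,y)|\lesssim t^{m+1}(t+|y|)^{-N-p}\qquad\text{for every }\beta.
\]

Next consider the moments $a_\alpha(z):=\int a(z,y)y^\alpha\,dy$. Expand $y^\alpha=(z-z')^\alpha$ and apply \eqref{smooth} to $\zeta_2$ times monomials. We find that $a_0-t^k\zeta_1$, and $a_\alpha$ for $\alpha\ne0$, are $O(t^{m+1})$ together with all their derivatives.

Now expand $z\mapsto a(z,y)\psi(z)$ at $z'$ to order $p$. The polynomial part contributes
\[
\sum_{|\alpha|\le p}\frac1{\alpha!}\partial^\alpha(a_\alpha\psi)=t^k\psi+O\big(t^{m+1}\|\psi\|_{C^{n+p}}\big)\qquad\text{in }C^n.
\]
The $C^n$ norm of the remainder is at most a constant times
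\[
\|\psi\|_{C^{n+p+1/2}}\int_{\R^{N-1}}\frac{t^{m+1}|y|^{p+1/2}}{(t+|y|)^{N+p}}\,dy\lesssim t^{m+1/2}\|\psi\|_{C^{n+p+1/2}}.
\]
This proves the estimate. Since $g$ has finite order, the bracket in Definition \ref{trace:def} is $O(t^{s-1/2})$ for $u=Eg$.
\end{proof}

Part (b) of the next theorem is a fractional Agmon--Miranda maximum principle. Its proof uses Taylor polynomials of the data, as in the local case.

\begin{thm}\label{boundary:thm}
\begin{enumerate}
\item[(a)] Let $g\in\cD'(\dO)^{m+1}$. Then $Eg\in L^1(\Omega)$ if and only if $g\in\cB$. In that case $\|Eg\|_{L^1(\Omega)}\simeq\|g\|_\cB$, and $Eg$, extended by zero, is $s$-harmonic in $\Omega$.
\item[(b)] If $g_k\in C^{m-k}(\dO)$ for all $k$, then $\delta^{1-\sigma}Eg\in C^m(\Ob)$ and
\[
\|\delta^{1-\sigma}Eg\|_{C^m(\Ob)}\lesssim\sum_{k=0}^m\|g_k\|_{C^{m-k}(\dO)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Upper bound in (a).} By \eqref{Ebound}, $|\nabla_z^iE_k(x,z)|\lesssim|x-z|^{\sigma-N+k-i}$. To compare $\nabla^kE_k^Tf$ at two points $z$ and $z'$, use this bound with $i=k$ where $|x-z|\le C|z-z'|$, and with $i=k+1$ elsewhere. This gives $\|E_k^Tf\|_{C^{k+\sigma}}\lesssim\|f\|_{L^\infty}$. By \eqref{transpose}, $\|Eg\|_{L^1}\lesssim\|g\|_\cB$. Since smooth data are dense in $\cB$, $Eg$ is $s$-harmonic.

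\emph{Lower bound in (a).} Suppose that $Eg\in L^1(\Omega)$ and that $g$ has order at most $n$. For $a\in\{\sigma,n+\sigma\}$, let $Y^a:=\prod_kC^{k+a}(\dO)$. We construct an approximate right inverse of $(E_k^T)_k$.

Choose $\theta_0,\dots,\theta_m\in C_c^\infty(1,2)$ such that, for $0\le l\le m$, the integral $\int t^{l+\sigma-1}\theta_k\,dt$ equals $1$ if $l=k$ and $0$ otherwise. Let $\eta>0$ be small and $\eps_i:=\eta2^{-i}$. For $\psi\in Y^{n+\sigma}$, define
\[
f_i(z,t):=J^{-1}\sum_{k=0}^m\eps_i^{-k-\sigma}\,\theta_k(t/\eps_i)\,\Delta_i\psi_k(z),\qquad i\in\N_0.
\]
These functions belong to $C_c^\infty(\Omega)$, have disjoint supports, and satisfy $|f_i|\lesssim\eta^{-s}\|\psi\|_{Y^\sigma}$. Moreover,
\[
E_l^Tf_i=\sum_{k=0}^m\eps_i^{-k-\sigma}\int t^{\sigma-1}\theta_k(t/\eps_i)\,e_l(t)^T\Delta_i\psi_k\,dt=\Delta_i\psi_l+\rho_{il}.
\]
By Lemma \ref{star}, for each $b\in\N_0$ the errors satisfy
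\[
\|\rho_{il}\|_{C^b}\lesssim\sum_{k=0}^m\eps_i^{m-k+1/2}\,2^{i(b+m-l+1/2-k-a)}\|\psi\|_{Y^a}\lesssim\eta^{1/2}\,2^{i(b-l-a)}\|\psi\|_{Y^a}.
\]
So, for small $\eta$, the operator $R\psi:=(\sum_i\rho_{il})_l$ has norm at most $1/2$ on both spaces $Y^a$. Summing \eqref{transpose} over $i$ gives
\[
|\langle g,\psi\rangle|\le C\eta^{-s}\|Eg\|_{L^1}\|\psi\|_{Y^\sigma}+|\langle g,R\psi\rangle|.
\]
Iterate this inequality. Since $R^j\psi\to0$ in $Y^{n+\sigma}$, we have $\langle g,R^j\psi\rangle\to0$. Thus $\|g\|_\cB\le C_n\|Eg\|_{L^1}$. In particular $g$ has order at most $m+1$, so the estimate holds with the constant $C_{m+1}$.

\emph{Proof of (b).} By density, we may assume that $g$ is smooth and that the sum on the right equals $1$. Fix $x\in\Omega$ and a nearest boundary point $z_0$. In a chart at $z_0$, let $p_k$ be the Taylor polynomial of $g_k$ of degree $m-k-1$, multiplied by a fixed bump function equal to $1$ near $z_0$. For $k=m$, let $p_m=0$.

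The tuples $p$ stay in a bounded subset of $C^\infty(\dO)^{m+1}$. So $\|\delta^{1-\sigma}Ep\|_{C^m}\lesssim1$ by \eqref{smooth}. Furthermore,
\[
|g_k(z)-p_k(z)|\lesssim|z-z_0|^{m-k}\lesssim|x-z|^{m-k}.
\]
For $|\alpha|\le m$, \eqref{Ebound} gives $|\partial_x^\alpha(\delta^{1-\sigma}E_k)|\lesssim\delta(x)|x-z|^{-N-m+k}$. Hence
\[
\big|\partial^\alpha\big(\delta^{1-\sigma}E(g-p)\big)(x)\big|\lesssim\int_{\dO}\frac{\delta(x)}{|x-z|^N}\,dz\lesssim1.\qedhere
\]
\end{proof}

It remains to study the traces of Green potentials.

\begin{lemma}\label{zero}
If $F$ is admissible and $\cG F\in L^1_{loc}(\Omega)$, then $\cG F$ has traces, and they are all zero.
\end{lemma}

\begin{proof}
Let $\psi$ and $\theta$ be as in Definition \ref{trace:def}. Put $\vartheta(t):=t^s\theta(t)$ and $\phi_\eps:=T_\cG(\vartheta(t/\eps)\psi/J)$. We must show that $\Lambda_F(\phi_\eps)\to0$. Note that $\Lambda_F$ is continuous on $C^\infty(\Ob)$, by the Banach--Steinhaus theorem.

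\emph{Step 1: $\Lambda_F$ is small on thin layers.} Let $\mathcal C$ be the Fr\'echet space of smooth functions on $\dO\times[0,\infty)$ that are independent of $t$ for $t\le1/2$ and vanish for $t\ge2$. For $w\in\mathcal C$ and $0<\lambda\le t_0/2$, set $L_\lambda(w):=\Lambda_F(w(z,t/\lambda))$.

Admissibility gives $\Lambda_F(\chi_\lambda\phi)\to0$ for every cutoff $\chi$ and every $\phi$. If $w=b(z)a(t)\in\mathcal C$, then $a$ is a linear combination of cutoffs, so $L_\lambda(w)\to0$. By the Banach--Steinhaus theorem for bilinear forms, $|L_\lambda(ba)|\le C\|b\|_{C^n}\|a\|_{C^n}$, with $C$ and $n$ independent of $\lambda$.

Expand a general $w$ in eigenfunctions of the Laplace--Beltrami operator of $\dO$. The series converges rapidly, so the $L_\lambda$ are equicontinuous on $\mathcal C$ and tend to zero pointwise. Bounded subsets of $\mathcal C$ are precompact, and thus $L_\lambda\to0$ uniformly on them.

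\emph{Step 2: bounds for $\phi_\eps$.} By Proposition \ref{CZ}, $\phi_\eps\to0$ with all derivatives on compact subsets of $\Omega$. We claim that, in the collar,
\begin{equation}\label{phieps}
|\partial_t^jX_1\cdots X_n\phi_\eps|\lesssim\eps\,(\eps+t)^{-1-j}
\end{equation}
for all $j,n$ and all vector fields $X_i$ on $\dO$, acting in the variable $z$.

These fields annihilate $\vartheta(t/\eps)$. By Lemma \ref{comm}(d), $X_1\cdots X_n\phi_\eps$ is a finite sum of functions $T_A(\vartheta(t/\eps)b)$, where $A\in\cA^0$ and $b\in C^\infty(\Ob)$ do not depend on $\eps$. Let $\operatorname{supp}\vartheta\subset[0,M]$. For $t\ge2M\eps$, \eqref{phieps} follows by integrating the bound of Proposition \ref{CZ} over $\{\delta\le M\eps\}$.

Next, Lemma \ref{comm}(a) gives
\[
\|T_A(\vartheta(t/\eps)b)\|_{H^j(\Omega)}\lesssim\eps^{1/2-j}.
\]
For $j=0$ this is the $L^2$ bound. For $j>s$ it holds because $\|\delta^{-s}\vartheta(t/\eps)b\|_{H^{j-s}}\lesssim\eps^{1/2-j}$. The other values of $j$ follow by interpolation. So every derivative of $(z,t)\mapsto\phi_\eps(z,\eps t)$ is bounded in $L^2(\dO\times(0,2M))$. Sobolev's embedding gives \eqref{phieps} for $t\le2M\eps$.

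\emph{Step 3: summation.} Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2]$. By Step 1 and \eqref{phieps}, $\Lambda_F(\chi_\eps\,\phi_\eps(z,0))\to0$. The remainder $\rho_\eps:=\phi_\eps-\chi_\eps\,\phi_\eps(z,0)$ satisfies
\[
t^j|\partial_t^jX_1\cdots X_n\rho_\eps|\lesssim\min\{t/\eps,\eps/t\}.
\]
Put $\lambda_i:=2^{-i-1}t_0$. By the definition of $\Lambda_F$,
\[
\Lambda_F(\rho_\eps)=\Lambda_F\big((1-\chi_{\lambda_0})\rho_\eps\big)+\sum_{i\ge0}\Lambda_F\big((\chi_{\lambda_i}-\chi_{\lambda_{i+1}})\rho_\eps\big).
\]
The first term tends to zero by Step 2. By Step 1, the $i$-th summand is bounded by $\kappa_i\min\{\lambda_i/\eps,\eps/\lambda_i\}$, where $\kappa_i\to0$ does not depend on $\eps$. So the sum also tends to zero.
\end{proof}

We now prove the main results.

\begin{proof}[Proof of Theorem \ref{rep:thm}]
If $u$ has traces, apply Lemma \ref{half}. If $F$ is admissible, then $u=\cG F+Eg$ for some $g$, and $u$ has traces $g$ by Lemmas \ref{star} and \ref{zero}.

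For the remaining assertions, note that
\begin{equation}\label{weight}
\int_\Omega\frac{\delta(x)^s}{|x-y|^{N+2s}}\,dx\simeq\frac1{d(y)^s(1+|y|)^{N+s}}\qquad\text{for }y\in\Oc.
\end{equation}
So \eqref{data} implies $\int_\Omega\delta^sd|F|<\infty$, and $F$ is admissible. By \eqref{layer} and Fubini's theorem, $\cG F\in L^1(\Omega)$ is the sum of the first two terms in \eqref{formula}.

Conversely, let $\mu\ge0$ and $(-1)^mh\ge0$, so that $\Pi h\ge0$. If $F$ is admissible, take $\phi=1$ and $0\le\chi\le1$. Fatou's lemma gives $\int_\Omega\delta^sdF<\infty$, which is \eqref{data} by \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
(i) Put $F:=\mu+\Pi h$. As above, $F$ is admissible and $\cG F\in L^1(\Omega)$. By Theorem \ref{rep:thm}, any solution is given by \eqref{formula}. Then $Eg\in L^1(\Omega)$, so $g\in\cB$ by Theorem \ref{boundary:thm}(a).

Conversely, let $g\in\cB$. Define $u$ by \eqref{formula} in $\Omega$ and by $h$ outside. Then $u\in\cL^1_s$ and $Pu=F-\Pi h=\mu$ in $\Omega$, by \eqref{dirac} and Theorem \ref{boundary:thm}(a). The traces of $u$ are $g$, by Lemmas \ref{star} and \ref{zero}.

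(ii) Necessity is clear from \eqref{classical}. For sufficiency, by Theorem \ref{boundary:thm}(b) we need only show that $\delta^{1-\sigma}\cG F\in C^m(\Ob)$.

Let $\overline F(t):=\|F\|_{L^\infty(\{d>t\}\cap\Omega)}$ and $\overline h(t):=\|h\|_{L^\infty(\{d<t\}\setminus\Omega)}$. We may assume that $t_1$ is small. Integrating over the level sets of $d$, we get
\[
|\Pi h(x)|\lesssim\|h\|_{\cL^1_s}+\int_0^{t_1}\frac{\overline h(\tau)\,d\tau}{(\tau+d(x))^{1+2s}}.
\]
Hence \eqref{dini} implies $\int_0^{t_1}t^s\overline F(t)\,dt<\infty$.

Since $m<2s$, the derivatives of $\Phi$ up to order $m$ are integrable. So $\cG F\in C^m(\Omega)$, by Lemma \ref{interior} and Theorem \ref{kernel:thm}(i). Let $|\alpha|\le m$ and $\rho=d(x)$. Use Lemma \ref{interior} for $|x-y|<\rho/2$. For the other $y$, Theorem \ref{kernel:thm}(i) gives $|\partial_x^\alpha(\delta(x)^{1-\sigma}G_\Omega(x,y))|\lesssim\rho\,\delta(y)^s(\rho+|x-y|)^{-N}$. Therefore
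\[
|\partial^\alpha(\delta^{1-\sigma}\cG F)(x)|\lesssim\rho^{s+1}\overline F(\rho/2)+\int_0^{t_1}\frac{\rho}{\rho+t}\,t^s\overline F(t)\,dt+\rho\,\overline F(t_1).
\]
As $\overline F$ is nonincreasing, the first term is $\lesssim\int_0^{\rho/2}t^s\overline F\,dt$. So all three terms tend to zero with $\rho$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all:thm}]
By Theorems \ref{rep:thm} and \ref{boundary:thm}(a), $E$ is a bijection from $\cB$ onto the solutions with $\mu=0$ and $h=0$. So it suffices to construct one solution.

\emph{The kernel $G^\sharp$.} For $j\le m$, let $M_j(x,z):=\delta(x)^s\gamma_j[K(x,\cdot)](z)$. Since $\phi\mapsto\gamma_j\phi(z)$ has the form \eqref{functional}, $M_j(\cdot,z)$ is a boundary potential. It is integrable, because $|M_j(x,z)|\lesssim|x-z|^{s-j-N}$. By Theorem \ref{boundary:thm}(a) it is $s$-harmonic. Define
\begin{equation}\label{Gsharp}
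G^\sharp(x,y):=G_\Omega(x,y)-\sum_{j=0}^mt^{s+j}M_j(x,z)\qquad\text{for }y=(z,t)\text{ in the collar},
\end{equation}
and $G^\sharp:=G_\Omega$ for the other $y\in\Omega$. Then $G^\sharp$ also satisfies \eqref{dirac}.

Fix a large constant $C_0$. By \eqref{layer} and the bound on $M_j$, the integral of $|G^\sharp(\cdot,y)|$ over $\{|x-z|\le C_0t\}$ is $\lesssim t^{2s}$. For $|x-z|>C_0t$, Taylor's formula and Theorem \ref{kernel:thm}(i) give $|G^\sharp(x,y)|\lesssim t^{s+m+1}|x-z|^{\sigma-1-N}$. Together with \eqref{layer} outside the collar, this yields
\begin{equation}\label{L1}
\|G^\sharp(\cdot,y)\|_{L^1(\Omega)}\lesssim\delta(y)^{2s}\qquad\text{for }y\in\Omega.
\end{equation}

\emph{The kernel $\Gamma^\sharp$.} Fix a small $t_1>0$ and $b\in C_c^\infty(B_{1/2})$ with $\int b=1$. Let $y\in\Oc$ and $\tau=d(y)$. If $\tau<t_1$, let $y^*\in\Omega$ be the mirror image of $y$ in $\dO$, and let $b_y:=\tau^{-N}b((\cdot-y^*)/\tau)$. Otherwise let $b_y:=0$. Define
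\begin{equation}\label{Gammasharp}
\Gamma^\sharp(x,y):=-b_y(x)+\int_\Omega G^\sharp(x,w)f_y(w)\,dw,\qquad f_y(w):=\frac{c_s}{|w-y|^{N+2s}}+Pb_y(w).
\end{equation}

Let $\tau<t_1$. Both terms of $f_y$ are $O(\tau^{-N-2s})$ in $\Omega$. For $|w-y|>10\tau$ their leading parts cancel, because $\int b_y=1$. Thus $|f_y(w)|\lesssim\tau|w-y|^{-N-2s-1}$ in $\Omega$, and so $\int_\Omega\delta^{2s}|f_y|\lesssim1$. If $\tau\ge t_1$, then $|f_y|\lesssim(1+|y|)^{-N-2s}$ in $\Omega$. Extend $\Gamma^\sharp(\cdot,y)$ by zero. From \eqref{L1} and \eqref{dirac} we get
\begin{equation}\label{two}
\|\Gamma^\sharp(\cdot,y)\|_{L^1(\Omega)}\lesssim(1+|y|)^{-N-2s},\qquad P\,\Gamma^\sharp(\cdot,y)=c_s|\cdot-y|^{-N-2s}\ \text{ in }\Omega.
\end{equation}
By \eqref{L1}, \eqref{two}, and Fubini's theorem, the formula in the statement with $g=0$ defines a solution.

\emph{Optimality.} For $\theta\in C_c^\infty(0,\infty)$, interpolation gives $|P(\theta(\delta/\eps))|\lesssim\eps^{-2s}(1+|x|)^{-N-2s}$. If $\mu\ge0$ and a solution exists, it follows that $\mu(\{\eps<\delta<2\eps\})\lesssim\eps^{-2s}$. So there is no solution for $\mu=\delta^{-a}dx$ with $a>2s+1$.
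\end{proof}

\begin{proof}[Proof of Corollary \ref{ball:cor}]
We use three facts from \cite[Theorems 1.1 and 4.1, and the proof of the latter]{AJS}. First, $\Gamma_B=\Gamma_s$. Second, the kernels $E_{k,s}$ solve \eqref{prob} for $\mu=0$, $h=0$, and smooth $g$, and $\Delta_x^{m+1}(\delta^{1-\sigma}E_{k,s})=0$. Third, $\delta^{\sigma-1}v$ is $s$-harmonic in $B$ whenever $\Delta^{m+1}v=0$ near $\overline B$. The uniqueness in Theorem \ref{main:thm} then gives $E_k=E_{k,s}$.

Let $X:=(1-|x|^2)/(|y|^2-1)$. Put $\widetilde\Gamma:=-\gamma_{N,\sigma}X^{\sigma-1}|x-y|^{-N}$ for $1<|y|<2$, and $\widetilde\Gamma:=\Gamma_s$ for $|y|\ge2$. For $1<|y|<2$, as in the recurrence of \cite[Proposition 3.1]{AJS},
\[
\Gamma_s-\widetilde\Gamma=\gamma_{N,\sigma}\,X^{\sigma-1}\,\frac{1+X}{|x-y|^N}\sum_{j=0}^m(-X)^j.
\]
The function $(1+X)|x-y|^{-N}$ is harmonic in $x$. By the third fact, $\Gamma_s-\widetilde\Gamma$ is $s$-harmonic in $x$. With $\tau=|y|-1$ we also have
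\[
\int_B|\widetilde\Gamma(x,y)|\,dx\lesssim\tau^{1-\sigma}\int_0^\infty\frac{t^{\sigma-1}}{t+\tau}\,dt\lesssim1.
\]
So $\widetilde\Gamma$ satisfies \eqref{two} and can replace $\Gamma^\sharp$ in Theorem \ref{all:thm}. Since $\Delta^{m+1}(\delta^{1-\sigma}Eg)=0$, every $s$-harmonic function has the stated form.

For the converse, let $\Delta^{m+1}v=0$ and $w:=\delta^{\sigma-1}v\in L^1(B)$. We must show that $w$ is $s$-harmonic. The functions $w_r:=\delta^{\sigma-1}v(r\,\cdot)$, $r<1$, are $s$-harmonic, so it suffices to prove that $w_r\to w$ in $L^1(B)$ as $r\to1$.

On $\{|x|<r\}$ we have $|w_r|\lesssim|w(r\,\cdot)|$, and $w(r\,\cdot)\to w$ in $L^1$. Dominated convergence handles this region. On the rest, use the interior estimate $|v(x)|\lesssim\varrho^{-N}\int_{B_\varrho(x)}|v|$ with $\varrho=(1-r)/2$. It gives
\[
\int_{r<|x|<1}|w_r|\,dx\lesssim\int_{\varrho<1-|x|<6\varrho}|w|\,dx\to0.\qedhere
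\]
\end{proof}

\end{document}
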